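# The mean-field Heisenberg limit theorems from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of the subcritical, critical and supercritical limit theorems of Kirkpatrick and Meckes for the mean-field Heisenberg model. It gives the rate $n^{-1/2}$ in a weighted total variation norm. The key step is a two-sided bound on the logarithmic derivative of the density of a sum of uniform variables. This bound comes from the fact that, given the sum, all summands have the same mean. The proof uses only calculus and elementary probability.

## 1. Introduction

Let $\mu$ be the uniform probability measure on $\mathbb S^2$, and fix $\beta\ge0$. In the mean-field Heisenberg model the spins $\sigma_1,\dots,\sigma_n$ have law

$$
Z_n^{-1}\exp\Big(\frac{\beta|S_n|^2}{2n}\Big)\,d\mu^{\otimes n},\qquad S_n=\sigma_1+\dots+\sigma_n .
$$

We write $d_W$, $d_K$ and $d_{TV}$ for the Wasserstein-1, Kolmogorov and total variation distances. Constants $c,C>0$, and those implicit in $O(\cdot)$, may depend on $\beta$ but not on $n$.

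### Previous results

The main results of Kirkpatrick and Meckes [KM, Theorems 9–13] are quantitative limit theorems for $S_n$ in three regimes. Their rates have since been improved.

| Regime | Rate stated in [KM] | Best previous rate |
|---|---|---|
| $\beta<3$ | $n^{-1/2}\log n$ for smooth test functions; $n^{-1/4}$ in $d_W$ | $n^{-1/2}$ in $d_W$, from [KN] and [FK]; see [GPZ, Theorem 1.1] |
| $\beta=3$ | $n^{-1/2}\log n$ for smooth test functions; $n^{-3/8}\log n$ in bounded-Lipschitz distance | $n^{-1/2}$ in $d_W$ for $n^{-3/4}S_n$ [GPZ] |
| $\beta>3$ | $(\log n/n)^{1/4}$ in bounded-Lipschitz distance | $n^{-1/2}$ in $d_K$ [SZ] and in $d_W$ [TT] |

All these proofs use Stein's method. Each regime needs its own approximation theorem, two conditional moment computations for the Gibbs sampler, and a priori estimates on $S_n$. The critical weak limit goes back to Dunlop and Newman [DN].

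There are also two classical routes to results of this type, both ending with Laplace's method.

- The Hubbard–Stratonovich transform [EN] gives an explicit density for $S_n$ plus an independent Gaussian. It yields weak limits quickly. For rates in the distances above one must also remove the Gaussian, for instance with a conditional quantitative central limit theorem; see [BBE] for Ising spins.
- The saddle-point method [Da, ML] estimates the law of $S_n$ directly. It rests on Fourier inversion, with error estimates uniform over exponential tilts.

**A necessary correction.** The critical limiting density printed in [KM], proportional to $t^5e^{-3ct^2}$, is wrong. A factor $4$ is dropped from the conditional second moment in their Section 6. Kirkpatrick and Nawaz [KN] corrected the power $t^5$ to $t^{1/2}$. We prove the corrected statement, which also disproves the printed one.

### Notation

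The Langevin function $L(k)=\coth k-1/k$ is the mean of the density proportional to $e^{ku}$ on $[-1,1]$. Its derivative is the variance of that density, so $L'>0$. Hence $L$ has an odd, increasing, analytic inverse $K:(-1,1)\to\mathbb R$. From $L(k)=k/3-k^3/45+O(k^5)$ we get

$$
K(x)=3x+\tfrac95x^3+O(x^5).\tag{1}
$$

Euler's expansion $L(k)/k=\sum_{j\ge1}2/(k^2+\pi^2j^2)$ shows that $K(x)/x$ has a positive derivative on $(0,1)$ and increases from $3$ to $\infty$. Put

$$
F(x)=\int_0^xK(s)\,ds-\frac{\beta x^2}2,\qquad\text{so that}\qquad F'(x)=x\Big(\frac{K(x)}x-\beta\Big).
$$

Then $F$ has a unique minimizer $m$ on $[0,1)$. If $\beta\le3$, then $m=0$. If $\beta>3$, then $m$ is the positive root of $K(m)=\beta m$, and $F''(m)>0$. The number $\kappa=K(m)=\beta m$ is called $k_2$ in [KM].

Define $p$, $a$ and $w$ as follows.

| | $p$ | $a$ | $w(t)$ |
|---|---|---|---|
| $\beta<3$ | $2$ | $(3-\beta)/2$ | $t^2\mathbf 1_{t>0}$ |
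| $\beta=3$ | $4$ | $9/20$ | $t^2\mathbf 1_{t>0}$ |
| $\beta>3$ | $2$ | $F''(m)/2$ | $1$ |

### Results

**Theorem 1.** *Let $T_n=n^{1/p}\big(|S_n|/n-m\big)$, and let $T$ have density proportional to $w(t)e^{-at^p}$. For all $n\ge1$ and every Borel function $h$ with $|h(t)|\le1+t^2$,*

$$
|\mathbb Eh(T_n)-\mathbb Eh(T)|\le Cn^{-1/2}.
$$

**Corollary 2.**

**(a)** *If $\beta<3$, then $W_n=\sqrt{(3-\beta)/n}\;S_n$ is within $Cn^{-1/2}$ of $N(0,I_3)$ in $d_W$ and $d_{TV}$.*

**(b)** *If $\beta=3$, then $n^{-3/4}S_n$ is within $Cn^{-1/2}$, in $d_W$ and $d_{TV}$, of the law on $\mathbb R^3$ with density proportional to $e^{-9|y|^4/20}$. Moreover, $W_n=|S_n|^2/\mathbb E|S_n|^2$ is within $Cn^{-1/2}$ in $d_W$ of the law with density proportional to*

$$
t^{1/2}e^{-\lambda t^2}\mathbf 1_{t>0},\qquad \lambda=\Gamma(5/4)^2/\Gamma(3/4)^2 .
$$

**(c)** *If $\beta>3$, then $W_n=\sqrt n\,\big(\beta^2|S_n|^2/(n^2\kappa^2)-1\big)$ is within $Cn^{-1/2}$ of $N(0,\tau^2)$ in $d_W$ and $d_K$, where*

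$$
\tau^2=\frac{4\beta^2L'(\kappa)}{\kappa^2(1-\beta L'(\kappa))},\qquad L'(\kappa)=\frac1{\kappa^2}-\frac1{\sinh^2\kappa}.
$$

In each case $W_n$ is the variable studied in [KM], and $d_W$ dominates every metric used there. So Corollary 2 contains their Theorems 9–13, with the critical density corrected. It also contains every improved rate in the first table.

### What is new

The contribution is the proof. We keep the final Laplace step of the classical routes and replace their analytic input by the elementary inequality of Lemma 3. The proof uses no Stein equation, Fourier transform, auxiliary Gaussian, central limit theorem or large deviation estimate. It treats all three regimes together. It is specific to spins on $\mathbb S^2$, whereas [KN, TT, GPZ] cover spheres of every dimension.

The total variation bounds, and the subcritical rate $1/n$ of Proposition 5, strengthen the bounds in the first table. For completeness, Section 4 also recovers the canonical large deviation results of [KM]. They are not used elsewhere.

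## 2. Proof of Theorem 1

Each $T_n$ is bounded, so we may assume that $n$ is large.

### Step 1. Reduction to uniform variables

Let $U_1,U_2,\dots$ be independent and uniform on $[-1,1]$, and let $f_n$ be the density of $U_1+\dots+U_n$. Then

$$
f_2(r)=\tfrac14(2-|r|)_+,\qquad f_{n+1}(r)=\tfrac12\int_{r-1}^{r+1}f_n(s)\,ds.\tag{2}
$$

So for $n\ge3$ the function $f_n$ is even, $C^1$, and positive exactly on $(-n,n)$. On that interval put $V_n=-\log f_n$. We omit the index when it is $n$.

Take $\beta=0$ for the moment. By Archimedes' theorem, a coordinate of a uniform point of $\mathbb S^2$ is uniform on $[-1,1]$. Hence the first coordinate of $S_n$ has density $f$. By rotation invariance, this coordinate is also distributed as $|S_n|U$, where $U$ is an independent uniform variable on $[-1,1]$. Therefore $|S_n|>0$ almost surely, and

$$
f(r)=\int_{(r,\infty)}\frac{\mathbb P(|S_n|\in ds)}{2s}\qquad(r>0).
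$$

Thus $|S_n|$ has density $-2rf'(r)$. This is the classical random flight formula [Fe, §I.10]. It follows that, for general $\beta$, the density of $|S_n|$ is proportional to

$$
r\,V'(r)\exp\Big(-V(r)+\frac{\beta r^2}{2n}\Big),\qquad 0<r<n.\tag{3}
$$

### Step 2. The inequality

The approximation $V'(r)\approx K(r/n)$ is familiar in polymer physics [KG]. The next lemma makes it precise. Its use of log-concavity to compare conditional laws is in the spirit of Efron [Ef].

**Lemma 3.** *For $n\ge3$ the function $V'$ is nondecreasing, and for $|r|<n-2$,*

$$
K\Big(\frac{r-1}{n+1}\Big)\le V'(r)\le K\Big(\frac{r+1}{n+1}\Big).
$$

*Proof.* The function $V_2'(r)=\operatorname{sgn}(r)/(2-|r|)$ is nondecreasing. By (2), $V_{n+1}'(r)$ is the average of $V_n'$ over $(r-1,r+1)\cap(-n,n)$ with weight $f_n$. Moving either endpoint to the right cannot decrease the average of a nondecreasing function. The first claim follows by induction.

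Let $|s|<n-1$. Given $U_1+\dots+U_{n+1}=s$, the variable $U_{n+1}$ has density proportional to $f(s-u)$ on $[-1,1]$. By symmetry its mean is $s/(n+1)$. That is,

$$
\int_{-1}^1\Big(u-\frac s{n+1}\Big)f(s-u)\,du=0.\tag{4}
$$

This holds for almost every $s$, and hence for every $s$ by continuity. The logarithmic derivative in $u$ of the conditional density is $V'(s-u)$, which lies between $V'(s-1)$ and $V'(s+1)$.

A density on $[-1,1]$ with logarithmic derivative at least $k$ has mean at least $L(k)$. Indeed, it equals $\phi(u)e^{ku}$ with $\phi$ nondecreasing, and

$$
\int_{-1}^1(u-L(k))\,\phi(u)e^{ku}\,du=\int_{-1}^1(u-L(k))\big(\phi(u)-\phi(L(k))\big)e^{ku}\,du\ge0 .
$$

The same holds with "at most" in both places. Hence

$$
L(V'(s-1))\le\frac s{n+1}\le L(V'(s+1)).
$$

Take $s=r+1$ in the first inequality and $s=r-1$ in the second, and apply $K$. ∎

### Step 3. Integrating the inequality

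Fix $b\in(m,1)$ with $K(b)>2\beta$. Since $K$ is locally Lipschitz, Lemma 3 gives

$$
V'(nx)=K(x)+O(1/n)\qquad(0\le x\le b).\tag{5}
$$

Integrating (5) directly would suffice for $\beta\ne3$. To get the full rate at $\beta=3$, we use (4) once more.

**Lemma 4.** *Uniformly for $0\le x\le b$,*

$$
V(nx)-V(nm)=n\int_m^xK(s)\,ds+O\Big(\frac1n+|x^2-m^2|\Big).
$$

*Proof.* Let $0\le r\le nb$, and put $y=r/(n+1)$ and $k=K(y)$. Define $\delta$ on $[-1,1]$ by

$$
V(r-u)=V(r)-ku+\delta(u).
$$

Then $\delta(0)=0$, and $\delta'=O(1/n)$ by Lemma 3, so $\delta=O(1/n)$.

By the choice of $k$ and by (4), the densities proportional to $e^{ku}$ and $e^{ku-\delta(u)}$ both have mean $y$. Also $k=O(y)$, so $(u-y)e^{ku}=u+O(y)$. Therefore

$$
0=\int_{-1}^1(u-y)e^{ku}\big(1-e^{-\delta(u)}\big)\,du=\int_{-1}^1u\,\delta(u)\,du+O\Big(\frac{r+1}{n^2}\Big).
$$

Now consider the local average $\bar V(r)=\frac34\int_{-1}^1(1-u^2)V(r-u)\,du$. The weight is even and has integral one, so $\bar V(r)=V(r)+O(1/n)$. Integration by parts gives

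$$
\bar V'(r)=-\frac32\int_{-1}^1u\,V(r-u)\,du=k-\frac32\int_{-1}^1u\,\delta(u)\,du=K\Big(\frac rn\Big)+O\Big(\frac{r+1}{n^2}\Big).
$$

Integrate this from $r=nm$ to $r=nx$. ∎

### Step 4. Laplace's method

By (1) and Taylor's theorem, for $0\le x\le b$,

$$
F(x)-F(m)=a(x-m)^p+O\big(|x-m|^{3p/2}\big),\qquad F(x)-F(m)\ge c(x-m)^p.\tag{6}
$$

The lower bound holds because $(F(x)-F(m))/(x-m)^p$ extends to a positive continuous function on $[0,b]$.

Put $\varepsilon=n^{-1/p}$ and $x=m+\varepsilon t$, and define

$$
G(x)=V(nx)-V(nm)-\frac{n\beta}2(x^2-m^2).
$$

Let $\gamma=3\varepsilon^2$ if $m=0$, and $\gamma=mK(m)$ if $m>0$. By (3), the densities of $T_n$ and $T$ are proportional, respectively, to

$$
q_n(t)=\gamma^{-1}xV'(nx)\,e^{-G(x)}\mathbf 1_{0<x<1},\qquad q(t)=w(t)e^{-at^p}.
$$

It suffices to prove that

$$
\int_{\mathbb R}(1+t^2)\,|q_n(t)-q(t)|\,dt=O(n^{-1/2}).\tag{7}
$$

Indeed, (7) gives $\int hq_n=\int hq+O(n^{-1/2})$ uniformly in $h$, and we divide by the same relation for $h=1$.

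*The range $0<x\le b$.* Write $\eta=(1+t^6)/\sqrt n$. In all three regimes $|x^2-m^2|=O(\eta)$, and of course $|x^2-m^2|\le1$. Lemma 4 and (6) therefore give

$$
G(x)=at^p+O(\eta),\qquad G(x)\ge ct^p-C.\tag{8}
$$

By (5) and (1),

$$
\gamma^{-1}xV'(nx)=
\begin{cases}
t^2+O\big(\varepsilon^2t^4+t/(n\varepsilon)\big),& m=0,\\[2pt]
1+O\big(\varepsilon|t|+1/n\big),& m>0.
\end{cases}
$$

In both cases this is $w(t)+O(\eta)$. Using $|e^{-A}-e^{-B}|\le|A-B|e^{-\min(A,B)}$, we obtain

$$
|q_n(t)-q(t)|\le Cn^{-1/2}(1+t^8)e^{-ct^p}.
$$

So this range contributes $O(n^{-1/2})$ to (7).

*The remaining range.* Here $q(t)>0$ forces $|t|\ge cn^{1/p}$, so $q$ contributes $O(e^{-cn})$.

For $q_n$ only $b<x<1$ matters. There $V'(nx)\ge V'(nb)\ge2\beta$, by monotonicity, (5) and the choice of $b$. Hence

$$
G'(x)=n\big(V'(nx)-\beta x\big)\ge\frac n2V'(nx),
$$

and by (8),

$$
\int_b^1xV'(nx)e^{-G(x)}\,dx\le\frac2n\,e^{-G(b)}\le Ce^{-cn}.
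$$

The other factors, $1+t^2$, $\gamma^{-1}$ and $dt/dx$, are each $O(n)$. So $q_n$ also contributes an exponentially small amount. This proves (7) and Theorem 1. ∎

## 3. Proof of Corollary 2

By rotation invariance, $S_n=|S_n|\Theta$, where $\Theta$ is uniform on $\mathbb S^2$ and independent of $|S_n|$. Take $T$ independent of $\Theta$.

**(a), and the first claim of (b).** For $\beta\le3$ we have $n^{1/p-1}S_n=T_n\Theta$. The vector $T\Theta$ has density proportional to $e^{-a|y|^p}$ on $\mathbb R^3$. Let $g:\mathbb R^3\to\mathbb R$ be either a Borel function bounded by $1$, or a 1-Lipschitz function with $g(0)=0$. Apply Theorem 1 to $h(t)=\mathbb Eg(t\Theta)$. For (a), rescale by $\sqrt{3-\beta}$.

**The second claim of (b).** Here $W_n=T_n^2/\mathbb ET_n^2$. A Gamma integral gives

$$
\mathbb ET^2=\sqrt{20/9}\;\Gamma(5/4)/\Gamma(3/4),
$$

so $T^2/\mathbb ET^2$ has the stated density. Theorem 1 gives $d_W(T_n^2,T^2)=O(n^{-1/2})$. It also gives

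$$
\mathbb E\Big|W_n-\frac{T_n^2}{\mathbb ET^2}\Big|=\Big|1-\frac{\mathbb ET_n^2}{\mathbb ET^2}\Big|=O(n^{-1/2}).
$$

The triangle inequality finishes the proof.

**(c).** Since $\kappa=\beta m$,

$$
W_n=\frac{2T_n}m+\frac{T_n^2}{m^2\sqrt n}.
$$

The variable $2T/m$ is a centered Gaussian with variance $4/(m^2F''(m))$. This equals $\tau^2$, because $F''(m)=1/L'(\kappa)-\beta$. Theorem 1 gives $d_W(T_n,T)=O(n^{-1/2})$ and $\mathbb ET_n^2=O(1)$, which proves the bound in $d_W$.

For $d_K$, let $|z|\le\sqrt n$. The event $\{W_n\le z\}$ equals $\{T_n\le t_z\}$, where

$$
t_z=\frac{mz}{1+\sqrt{1+z/\sqrt n}}.
$$

By Theorem 1 its probability is $\mathbb P(T\le t_z)+O(n^{-1/2})$. The interval between $t_z$ and $mz/2$ has length $O(z^2/\sqrt n)$ and lies at distance at least $m|z|/3$ from $0$. So $T$ falls in it with probability $O(z^2e^{-cz^2}/\sqrt n)=O(n^{-1/2})$. The case $|z|>\sqrt n$ follows from monotonicity of distribution functions and the Gaussian tail bound. ∎

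## 4. Two complements

### A faster subcritical rate

Kirkpatrick and Meckes suggested that their subcritical rate is sharp up to the logarithm. The estimates above show that it is not.

**Proposition 5.** *For $\beta<3$, $\;d_W(W_n,N(0,I_3))\le C/n$.*

*Proof.* As in Section 3, it suffices to compare $\mathbb Eh(T_n)$ with $\mathbb Eh(T)$ for 1-Lipschitz $h$ with $|h(0)|\le1$. Put $Dh=h+th'+\beta t^2h$ and

$$
A_n(h)=\int_0^{\sqrt n}Dh(t)\,e^{-G(t/\sqrt n)}\,dt,\qquad A(h)=\int_0^\infty Dh(t)\,e^{-at^2}\,dt.
$$

By (3), the density of $T_n$ is proportional to $-te^{\beta t^2/2}\frac d{dt}f(\sqrt n\,t)$. Integration by parts gives $\mathbb Eh(T_n)=A_n(h)/A_n(1)$. It also gives $A(h)=3\int_0^\infty h(t)t^2e^{-at^2}dt$, so $\mathbb Eh(T)=A(h)/A(1)$.

For $t\le b\sqrt n$, Lemma 4 and (1) give $G(t/\sqrt n)=at^2+O((1+t^4)/n)$, and the lower bound in (8) holds. For $t>b\sqrt n$ we have $G(t/\sqrt n)\ge G(b)\ge cn-C$. Hence $A_n(h)=A(h)+O(1/n)$ uniformly in $h$. ∎

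### Large deviations, free energy and macrostates

For a probability measure $\nu$ on $\mathbb S^2$, let $v_\nu$ be its barycenter and put

$$
\mathcal F(\nu)=H(\nu\mid\mu)-\tfrac\beta2|v_\nu|^2,
$$

where $H$ is relative entropy. For $\xi\in\mathbb R^3$, let $\mu_\xi$ be the probability measure proportional to $e^{\langle\xi,\sigma\rangle}\mu(d\sigma)$. We abbreviate "large deviation principle" to LDP.

**Proposition 6** (cf. [KM, Theorems 2, 3, 5 and 7]). *The free energy $\varphi(\beta)=-\lim_n n^{-1}\log Z_n$ exists, and*

$$
\varphi(\beta)=\min\mathcal F=F(m)=\begin{cases}0,&\beta\le3,\\[2pt] \dfrac{\kappa^2}{2\beta}-\log\dfrac{\sinh\kappa}\kappa,&\beta>3.\end{cases}
$$

*It is $C^1$, with $\varphi'=-m^2/2$. The empirical measure $n^{-1}\sum_i\delta_{\sigma_i}$ satisfies the LDP with rate $\mathcal F-\varphi(\beta)$. This rate vanishes exactly on $\{\mu_\xi:|\xi|=\kappa\}$. The laws of the empirical measure are relatively compact, and every limit point is concentrated on that set. Finally, $S_n/n$ satisfies the LDP with rate $F(|v|)-F(m)$ for $|v|<1$, and $\infty$ otherwise.*

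*Proof.* We use two textbook results.

- Sanov's theorem [DZ, Theorem 6.2.10]: under $\mu^{\otimes n}$, the empirical measure satisfies the LDP with good rate function $H(\cdot\mid\mu)$.
- Varadhan's lemma [dH, Theorems III.13 and III.17]: suppose that $P_n$ satisfy the LDP on a Polish space with good rate function $J$, and that $\Psi$ is bounded and continuous. Then $-n^{-1}\log\int e^{n\Psi}dP_n\to\min(J-\Psi)$, and the normalized measures $e^{n\Psi}dP_n$ satisfy the LDP with rate $J-\Psi-\min(J-\Psi)$.

With $\Psi(\nu)=\beta|v_\nu|^2/2$, these give $\varphi=\min\mathcal F$ and the first LDP, essentially as in [KM]. The statement about limit points follows from this LDP and compactness of the space of probability measures on $\mathbb S^2$.

It remains to minimize $\mathcal F$. If $|v_\nu|=1$, then $\nu$ is a point mass and $\mathcal F(\nu)=\infty$. Otherwise put $x=|v_\nu|$ and $\xi=K(x)v_\nu/x$, with $\xi=0$ if $x=0$. By Archimedes' theorem, $\mu_\xi$ also has barycenter $v_\nu$, and

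$$
\mathcal F(\nu)=H(\nu\mid\mu_\xi)+xK(x)-\log\frac{\sinh K(x)}{K(x)}-\frac{\beta x^2}2=H(\nu\mid\mu_\xi)+F(x).
$$

The second equality holds because $xK(x)-\log(\sinh K(x)/K(x))$ vanishes at $0$ and has derivative $K(x)$. Relative entropy is nonnegative and vanishes only for equal measures. So this identity gives both the minimum and the minimizers. It also gives the rate for $S_n/n$, which is the image of the empirical measure under the continuous map $\nu\mapsto v_\nu$.

Finally, $\varphi(\beta)=\min_x\big(\int_0^xK-\beta x^2/2\big)$. Hence the difference quotient of $\varphi$ between $\beta$ and $\beta'$ lies between $-m(\beta)^2/2$ and $-m(\beta')^2/2$. The function $m(\beta)$ is continuous, since it is $0$ on $[0,3]$ and is the inverse of $K(x)/x$ on $[3,\infty)$. Thus $\varphi$ is $C^1$ with $\varphi'=-m^2/2$. ∎

## References

[BBE] Y. Barhoumi-Andréani, M. Butzek, P. Eichelsbacher, *A surrogate by exchangeability approach to the Curie–Weiss model*, arXiv:2305.06872.

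[Da] H. E. Daniels, *Saddlepoint approximations in statistics*, Ann. Math. Statist. 25 (1954).

[dH] F. den Hollander, *Large Deviations*, Fields Institute Monographs 14, AMS, 2000.

[DN] F. Dunlop, C. M. Newman, *Multicomponent field theories and classical rotators*, Comm. Math. Phys. 44 (1975).

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[Ef] B. Efron, *Increasing properties of Pólya frequency functions*, Ann. Math. Statist. 36 (1965).

[EN] R. S. Ellis, C. M. Newman, *Limit theorems for sums of dependent random variables occurring in statistical mechanics*, Z. Wahrsch. Verw. Gebiete 44 (1978).

[Fe] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[FK] X. Fang, Y. Koike, *New error bounds in multivariate normal approximations via exchangeable pairs with applications to Wishart matrices and fourth moment theorems*, Ann. Appl. Probab. 32 (2022).

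[GPZ] T. M. Garoni, A. Perez, Z. Zhou, *The rate of convergence of the critical mean-field O(N) magnetization via multivariate nonnormal Stein's method*, arXiv:2512.05340.

[KG] W. Kuhn, F. Grün, *Beziehungen zwischen elastischen Konstanten und Dehnungsdoppelbrechung hochelastischer Stoffe*, Kolloid-Z. 101 (1942).

[KM] K. Kirkpatrick, E. Meckes, *Asymptotics of the mean-field Heisenberg model*, J. Stat. Phys. 152 (2013); arXiv:1204.3062. Numbering refers to the arXiv version.

[KN] K. Kirkpatrick, T. Nawaz, *Asymptotics of mean-field O(N) models*, J. Stat. Phys. 165 (2016); arXiv:1602.03257.

[ML] A. Martin-Löf, *A Laplace approximation for sums of independent random variables*, Z. Wahrsch. Verw. Gebiete 59 (1982).

[SZ] Q.-M. Shao, Z.-S. Zhang, *Berry–Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs*, Ann. Probab. 47 (2019); arXiv:1710.01554.

[TT] L. V. Thành, N. N. Tu, *Error bounds in normal approximation for the squared-length of total spin in the mean field classical N-vector models*, Electron. Commun. Probab. 24 (2019), no. 16; arXiv:1903.02216.
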